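# Maximal Cascade Decays of Heavy Higgs Bosons in the μNMSSM with a Stable Electroweak Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how large the cascade decays of the heavy doublet Higgs bosons can be in the μ-term extended Next-to-Minimal Supersymmetric Standard Model (μNMSSM) when the electroweak vacuum is the global minimum of the Higgs potential. We work at tree level with the leading top–stop correction and take $\lambda,|\kappa|\le0.75$. In the limit of heavy doublets we construct provably stable points at which the branching ratios of $h_3\to ZA_1$, $h_3\to h_1h_2$, $A_2\to A_1h_1$ and $A_2\to Zh_2$ are 80%, 61%, 88% and 42%. The values found previously in this model were 23%, 10%, 35% and 10%. We also prove that in this limit no stable point exceeds 93%, 80%, 93% and 80%, respectively. For a 1.2 TeV resonance at the 13 TeV LHC we obtain 4.7 fb for $ggF\to A_2\to A_1h_1$ and 1.1 fb for $ggF\to h_3\to h_1h_2$. In the $h_1t\bar t$ final state these rates are about eight times and twice the published NMSSM benchmarks for the same masses.

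**Keywords:** μNMSSM; heavy Higgs bosons; vacuum stability; dark matter

## 1 Introduction

The 125 GeV boson observed at the Large Hadron Collider (LHC) behaves like the Higgs boson of the Standard Model (SM), but it may belong to a larger scalar sector. The NMSSM [1] and its extension by an explicit μ-term [2] contain three CP-even states $h_{1,2,3}$, two CP-odd states $A_{1,2}$ and a charged pair. A heavy doublet state can decay into a singlet-like state together with a $Z$ or the SM-like $h_1$. The size of these cascades determines whether the singlet-like states can be found.

Heng, Li and Shang [3] scanned the μNMSSM under Higgs, dark matter (DM) and muon $g-2$ constraints. They found branching ratios up to about 23%, 10%, 35% and 10% for $h_3\to ZA_1$, $h_3\to h_1h_2$, $A_2\to A_1h_1$ and $A_2\to Zh_2$. Their cross-sections reach $10^{-11}$ pb for $ggF\to h_3\to h_1h_2$ and $10^{-10}$ pb for $ggF\to A_2\to A_1h_1$.

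Much larger rates are known for lighter spectra. Ellwanger and Hugonie [4] give benchmark planes for the $Z_3$-symmetric NMSSM; see also the LHC Higgs Working Group note [5]. Boto et al. [6] have recently maximized the rates numerically, and Lian [7] has studied μNMSSM cascades near 600 GeV. Scans of this kind exhibit possible rates but do not bound them.

The cascades are driven by trilinear couplings, which can also destabilize the vacuum. Necessary conditions for stability are known [2, 8, 9], whereas the global minimum is normally located numerically, point by point [7, 9, 10]. Here we derive an analytic sufficient condition that covers complex and charge-breaking Higgs directions. We use it to construct points with larger cascade rates, and we complement these points by upper bounds. We are not aware of earlier bounds of this kind on the branching ratios.

Section 2 describes the model, the decay widths, the stability conditions and DM scattering. Section 3 contains the results, and Section 4 a summary. Every number follows from the displayed formulas; no scan or spectrum generator is used.

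## 2 Theoretical preliminaries

### 2.1 The basics of the μNMSSM

The Higgs superpotential is $(\mu+\lambda\hat S)\hat H_u\cdot\hat H_d+\kappa\hat S^3/3$. As in Ref. [3], all parameters are real and $B_\mu=0$. Define $x=|H_u|^2$, $y=|H_d|^2$ and $z=-H_u\cdot H_d$, so that $|z|^2\le xy$. The potential is

$$
\begin{aligned}
V={}&U(S)+(m_{H_u}^2+|\mu+\lambda S|^2)\,x+(m_{H_d}^2+|\mu+\lambda S|^2)\,y\\
&-2\,\mathrm{Re}[\mathcal B(S)z]+Q+\tfrac12g_2^2(xy-|z|^2),
\end{aligned}\tag{2.1}
$$

where

$$
\begin{gathered}
U=m_S^2|S|^2+\kappa^2|S|^4+\tfrac23\kappa A_\kappa\mathrm{Re}\,S^3,\qquad \mathcal B=\lambda(A_\lambda S+\kappa S^{*2}),\\
Q=\tfrac14g^2(x-y)^2+\delta x^2+\lambda^2|z|^2 .
\end{gathered}
$$

Here $v=174$ GeV and $g^2=m_Z^2/v^2=0.27466$. The parameter $\delta$ represents the top–stop correction to the Higgs mass. Throughout, *stable* means that the electroweak vacuum is a global minimum of (2.1).

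With $\langle S\rangle=v_s$, we write

$$
\begin{gathered}
\mu_{\rm eff}=\lambda v_s,\qquad \mu_{\rm tot}=\mu+\mu_{\rm eff},\qquad k=\kappa v_s,\\
a=-\frac{A_\kappa}{3k},\qquad w_\pm=2k\pm A_\lambda,\qquad \eta=s_\beta c_\beta .
\end{gathered}
$$

The higgsino and singlino mass parameters are $\mu_{\rm tot}$ and $2k$. In the bases $(H_{\rm NSM},H_{\rm SM},\mathrm{Re}\,S)$ and $(A_{\rm NSM},\mathrm{Im}\,S)$, the mass matrices contain [1, 2]

$$
\begin{aligned}
M^2_{P,11}&\equiv M_A^2=\mu_{\rm eff}(A_\lambda+k)/\eta, & M^2_{P,12}&=-\lambda vw_-,\\
M^2_{S,11}&=M_A^2+v^2(\lambda_H-\lambda_A), & M^2_{S,13}&=-\lambda vw_+\cos2\beta,\\
M^2_{S,22}&=v^2(g^2\cos^22\beta+4\lambda^2\eta^2+4\delta s_\beta^4), & M^2_{S,23}&=2\lambda v(\mu_{\rm tot}-\eta w_+),
\end{aligned}\tag{2.2}
$$

with

$$
\lambda_A=-\tfrac12g^2\cos^22\beta+\lambda^2(1-2\eta^2)+2\delta\eta^2,\qquad \lambda_H=\lambda_A+4\eta^2(g^2-\lambda^2+\delta).
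$$

We call a point *singlet-aligned* if $\mu_{\rm tot}=\eta w_+$. In that case

$$
M^2_{S,33}=k^2(4-3a)+\lambda_sv^2,\qquad M^2_{P,22}=9ak^2+\lambda_av^2,\qquad \lambda_{s,a}=\lambda^2\mp2\lambda\kappa\eta. \tag{2.3}
$$

A singlet-aligned point is *fully aligned* if also $M^2_{S,12}=0$, that is [11],

$$
\lambda^2=\frac{m_h^2-m_Z^2\cos2\beta}{2v^2s_\beta^2},\qquad m_h^2=M^2_{S,22}. \tag{2.4}
$$

### 2.2 The heavy Higgs bosons

For a state of mass $M$ we use reduced widths $16\pi\Gamma/M$.

The *heavy limit* is $M_A\to\infty$ at fixed dimensionless couplings, with the other mass parameters scaling like $M_A$. The squared singlet masses become

$$
m_s^2=k^2(4-3a),\qquad m_a^2=9ak^2,
$$

with or without alignment. We take them to be nonzero and different from $M_A^2$. The mixing angles then vanish as $v/M_A$, and $M=M_A$ for the doublet states.

Each mixing element in (2.2) has the form $Tv$ and comes with a trilinear vertex $T/\sqrt2$ involving $h_1$. By Goldstone equivalence, the corresponding $Z$ channel has the same width [11, 12]. In units $M=1$, and with $[\,\cdot\,]_+$ denoting the positive part,

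$$
\begin{aligned}
X_+&=\tfrac12\lambda^2w_+^2\cos^22\beta\,[1-m_s^2]_+ &&\text{for } h_3\to h_1h_2,\ A_2\to Zh_2,\\
X_-&=\tfrac12\lambda^2w_-^2\,[1-m_a^2]_+ &&\text{for } h_3\to ZA_1,\ A_2\to A_1h_1,\\
Y&=3y_t^2\cot^2\beta+(3y_b^2+y_\tau^2)\tan^2\beta &&\text{for SM fermions.}
\end{aligned}\tag{2.5}
$$

Here the parent is doublet-like, and the daughter $h_2$ or $A_1$ is singlet-like. The other two-body decays into Higgs or gauge bosons, and the decays into two higgsinos, vanish in the limit. Therefore

$$
\mathrm{BR}_\pm\le\frac{X_\pm}{X_++X_-+Y}. \tag{2.6}
$$

Equality holds if sfermions and gauginos are out of reach and $2|k|+|\mu_{\rm tot}|>1$. The last condition closes the higgsino–singlino channel.

All percentages refer to the TeV-scale reference values $y_f=m_f/v=0.85,\ 0.014,\ 0.010$ for $f=t,b,\tau$. Using $\eta\le\cot\beta$ and minimizing over $\tan\beta$ gives

$$
Y\ge0.0772,\qquad Y\ge0.507\,\eta,\qquad Y\ge2.16\,\eta^2. \tag{2.7}
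$$

At a fully aligned point we can keep the full dependence on $v$. Each CP sector has a $2\times2$ doublet–singlet matrix with eigenvalues $M^2>m_1^2$ and mixing angle $\vartheta$. The $h_1$ vertex is $1/\sqrt2$ times the derivative of this matrix with respect to the SM-like background field. The off-diagonal entry is linear in that field, and the diagonal entries depend on its square with coefficients $\lambda_{A},\lambda_a$ or $\lambda_H,\lambda_s$. Rotating to the mass basis gives

$$
\begin{aligned}
X={}&\frac{\sin^2\vartheta\cos^2\vartheta}{2v^2M^2}\big[(M^2-m_1^2)\cos2\vartheta+2v^2\Delta\lambda\big]^2\\
&\times\Big[\Big(1-\frac{m_1^2+m_h^2}{M^2}\Big)^2-\frac{4m_1^2m_h^2}{M^4}\Big]^{1/2}.
\end{aligned}\tag{2.8}
$$

For $A_2\to A_1h_1$, $\Delta\lambda=\lambda_a-\lambda_A$. For $h_3\to h_1h_2$, $\Delta\lambda=\lambda_s-\lambda_H$.

The fermionic width $Y$ acquires a factor $\cos^2\vartheta$. Its top term is multiplied by $\beta_t$ for $A_2$ and by $\beta_t^3$ for $h_3$, where $\beta_t^2=1-4m_t^2/M^2$ and $m_t=173$ GeV.

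The gluon-fusion cross-section, relative to a SM-like scalar of the same mass, is

$$
\sigma/\sigma_{\rm SM}=R\cos^2\vartheta\cot^2\beta. \tag{2.9}
$$

For $h_3$, $R=1$. For $A_2$, the top loop gives [13]

$$
R=\frac{|f|^2}{|1+\beta_t^2f|^2},\qquad f=-\frac14\Big(\ln\frac{1+\beta_t}{1-\beta_t}-i\pi\Big)^2,
$$

so that $R=1.237$ at 1.2 TeV.

### 2.3 Stability of the electroweak vacuum

It is well known that explicit $Z_3$ breaking lifts the degeneracy of the three NMSSM vacua [14]. Here this fixes a sign.

**Proposition 1.** *Stability requires $\mu\,\mu_{\rm eff}\le0$.*

*Proof.* Under $S\to e^{2\pi i/3}S$ and $z\to e^{-2\pi i/3}z$, only $|\mu+\lambda S|^2$ changes in (2.1). Applied to the vacuum, this transformation shifts $V$ by $-3\mu\mu_{\rm eff}v^2$. ∎

Ref. [3] takes $\mu>0$. For $A_\lambda=2$ TeV, the value assigned there to unscanned parameters, stability and $M_A^2>0$ then require $k<-2$ TeV. Any sample with a singlino mass parameter below 4 TeV in magnitude is thus at best metastable in (2.1).

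For a sufficient condition, consider a singlet-aligned point with $\lambda,\kappa,v_s,\delta>0$ and $\mu\le0$. Write $S=v_s\rho e^{i\theta}$ and

$$
r=\rho-1,\qquad j=\mu_{\rm eff}\,r,\qquad u=1-\cos\theta,\qquad \tau=1-\cos3\theta=u(3-2u)^2 .
$$

The singlet minimization condition is $U'(v_s)+2\lambda v^2(\mu_{\rm tot}-\eta w_+)=0$, so $U'(v_s)=0$. Eliminating $m_S^2$ and expanding, we find

$$
\begin{aligned}
\Delta U&\equiv U(S)-U(v_s)=\kappa^2v_s^4\big\{r^2[(1-a)(r+2)^2+a(r+1)^2]+2a\rho^3\tau\big\},\\
D&\equiv|\mu+\lambda S|^2-\mu_{\rm tot}^2=D_0+2|\mu|\mu_{\rm eff}\,\rho u,\qquad D_0=2\mu_{\rm tot}j+j^2,\\
|\mathcal B|^2&=B_0^2-2A_\lambda k\mu_{\rm eff}^2\rho^3\tau,\qquad B_0=\eta M_A^2+w_+j+(\kappa/\lambda)j^2 .
\end{aligned}\tag{2.10}
$$

The next lemma eliminates the doublets, using the bilinear description of two-doublet potentials [15].

**Lemma 2.** *Let $m^2=M_A^2-\lambda^2v^2$ and $e=\eta\lambda^2v^2$. Suppose that for each $S$ with $0\le\theta\le\pi/3$ there are real numbers $E_1,E_2$ such that*

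$$
N=\begin{pmatrix}m^2c_\beta^2+D+E_1&|\mathcal B|-e-E_2\\ |\mathcal B|-e-E_2&m^2s_\beta^2+D\end{pmatrix}
$$

*is positive semidefinite and*

$$
\Delta U\ge\frac{E_1^2}{4\delta}+\frac{E_2^2}{\lambda^2}+v^2(s_\beta^2E_1+2\eta E_2). \tag{2.11}
$$

*Then the vacuum is stable. If $A_\lambda\ge0$ and $a\ge0$, it suffices to consider $\theta=0$.*

*Proof.* A $Z_3$ rotation and complex conjugation bring $\theta$ into $[0,\pi/3]$. Since $\mu\le0$, this does not increase $V$. We drop the last term of (2.1), which is nonnegative, and replace $\mathrm{Re}(\mathcal Bz)$ by $|\mathcal B||z|$. Neither step changes the value $V_0$ at the vacuum. From now on $z$ stands for $|z|$.

The result is a quadratic polynomial in $(x,y,z)$. We expand it about $(x_0,y_0,z_0)=v^2(s_\beta^2,c_\beta^2,\eta)$. At $S=v_s$, the doublet minimization conditions make its gradient normal to the cone $z^2=xy$. The $z$ component of the gradient is $-2\eta M_A^2+2e$, so the gradient equals $m^2(c_\beta^2,s_\beta^2,-2\eta)$. Dropping the square proportional to $g^2$ gives

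$$
\begin{aligned}
V-V_0\ge{}&\Delta U+(m^2c_\beta^2+D)x+(m^2s_\beta^2+D)y-2(|\mathcal B|-e)z\\
&+\delta(x-x_0)^2+\lambda^2(z-z_0)^2 .
\end{aligned}
$$

Now use

$$
\delta(x-x_0)^2\ge E_1(x-x_0)-\frac{E_1^2}{4\delta},\qquad \lambda^2(z-z_0)^2\ge2E_2(z-z_0)-\frac{E_2^2}{\lambda^2}.
$$

By (2.11), $V-V_0\ge N_{11}x+N_{22}y-2N_{12}z$. This is nonnegative because $z^2\le xy$.

Finally, if $A_\lambda,a\ge0$, then $\theta=0$ minimizes $\Delta U$ and $D$ and maximizes $|\mathcal B|$ at fixed $\rho$. ∎

In units $m=1$ we have $B_0-e=\eta+w_+j+(\kappa/\lambda)j^2$. We shall use the identity

$$
\begin{gathered}
(c_\beta^2+D_0)(s_\beta^2+D_0)-(\eta+w_+j+qj^2)^2=j^2f_q(j),\\
f_q(j)=1-2\eta q+(2\eta w_++j)^2-(w_++qj)^2 .
\end{gathered}\tag{2.12}
$$

The largest branching ratios below have $A_\lambda<0$, where complex values of $S$ matter.

**Theorem 3.** *Consider singlet-aligned points with $\kappa=\lambda>0$, $\delta>0$, $4\le\tan\beta\le8$, $k>0$ and $0<a<1$. In the heavy limit, in units $M=1$, suppose that $A_\lambda=\eta/k-k$ and $\mu=\eta w_+-k$ are negative. Put $b=2|A_\lambda|k^3$ and $d=2|\mu|k$. If*

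$$
\text{(i)}\ \ w_+^2(1+2\eta)<1,\qquad\qquad \text{(ii)}\ \ |A_\lambda|<k\big(1-\tfrac34a\big),
$$

$$
\text{(iii)}\ \ \frac{(9b-d)^3}{6b+\frac23d+d^2}<\frac{486\,a\,\delta\,k^4(s_\beta^2-\mu_{\rm tot}^2)^2}{\lambda^2},
$$

*then the vacuum is stable for all sufficiently large $M$.*

*Proof.* Use units $m=1$. The hypotheses are strict, so they persist for small $v$. We have $\mu_{\rm eff}=k$, $1/9<\eta<1/4$ and $k<w_+<1$. Also $N_{22}\ge n\equiv s_\beta^2-\mu_{\rm tot}^2>0$, so it is enough to obtain $\det N\ge0$.

*Real direction.* By (i),

$$
f_1(j)=(1-2\eta)\big[1-w_+^2(1+2\eta)-2w_+j\big]>0\quad\text{for } j\le0 .
$$

Moreover,

$$
f_{1/2}(j)=f_1(0)+\eta-w_+(1-4\eta)j+\tfrac34j^2>0\quad\text{for all } j,
$$

because $(1-4\eta)^2<3\eta$.

*Choice of $E_1$.* Since $|\mathcal B|\ge B_0$,

$$
(|\mathcal B|-e)^2\le(\eta+w_+j+j^2)^2+b\rho^3\tau. \tag{2.13}
$$

Define $\omega=b\tau-du-d^2u^2$ and take $E_1=\min(\rho,\rho^3)\,[\omega]_+/n$.

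*The region $\rho\le1$.* Take $E_2=0$. Since $4k\mu_{\rm tot}<1$, we have $1+2D_0\ge\rho\ge\rho^2$. Equations (2.12) and (2.13) then give

$$
\det N\ge j^2f_1+d\rho u(1+2D_0)+d^2\rho^2u^2-b\rho^3\tau+nE_1\ge-\rho^3\omega+nE_1\ge0 .
$$

*The region $\rho>1$.* The two-component vectors

$$
\big(\eta+w_+j+j^2,\ \sqrt{b\rho^3\tau}\big)\qquad\text{and}\qquad\big(\eta+w_+j+\tfrac12j^2,\ \sqrt{b\rho\tau}\big)
$$

are a distance $\bar E=(j^4/4+b\rho\tau r^2)^{1/2}$ apart. By (2.13) and the triangle inequality, we can choose $|E_2|\le\bar E$ so that $|N_{12}|$ is at most the length of the second vector. Since $D_0\ge0$,

$$
\det N\ge j^2f_{1/2}-\rho\omega+nE_1\ge0 .
$$

*Verification of (2.11).* Here

$$
\Delta U=\frac{k^4}{\lambda^2}\big\{r^2[r^2+(4-3a)(1+r)+ar]+2a\rho^3\tau\big\}.
$$

For $r>0$, the bound $\tau\le2$ gives

$$
E_2^2\le k^4r^2\big[\tfrac14r^2+4(1+r)|A_\lambda|/k\big].
$$

By (ii), $E_2^2/\lambda^2$ is at most a fixed fraction, smaller than one, of the first term of $\Delta U$.

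Next, $0\le u\le1/2$ and $(3-2u)^{-1}\ge(1+2u/3)/3$. Hence, for $u>0$,

$$
\frac{[\omega]_+^2}{\tau}\le\frac u9\Big[9b-d-u\big(6b+\tfrac23d+d^2\big)\Big]_+^2\le\frac4{243}\,\frac{[9b-d]_+^3}{6b+\frac23d+d^2}.
$$

We also have $E_1^2\le\rho^3[\omega]_+^2/n^2$. By (iii), $E_1^2/4\delta$ is therefore at most a fixed fraction, smaller than one, of the second term of $\Delta U$.

Finally, $E_1\le b\rho^3\tau/n$, and $\bar E\le(j^2+r^2+b\rho^3\tau)/2$ for $r>0$. Both $E_1$ and $|E_2|$ are thus bounded by a constant times $\Delta U$, uniformly in $S$. The terms of order $v^2$ in (2.11) fit into the remaining fraction once $v$ is small. ∎

### 2.4 DM-nucleon scattering cross-section

At our points the lightest neutralino is a higgsino. We take $M_1=M_2=-M_g$ and integrate out the gauginos and the singlino. With

$$
F=\frac{\lambda^2v^2}{2k-\mu_{\rm tot}},\qquad G=\frac{m_Z^2}{M_g+\mu_{\rm tot}},
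$$

one finds, to order $v^2$,

$$
\begin{gathered}
m_{\tilde\chi_1^0}=\mu_{\rm tot}-\Delta,\qquad \Delta=\tfrac12\big[F(1-2\eta)-G(1+2\eta)\big],\\
|N_{13}^2-N_{14}^2|=\frac{(F+G)|\cos2\beta|}{2\mu_{\rm tot}} .
\end{gathered}\tag{2.14}
$$

Exchange of $h_1$ and $Z$ gives the spin-independent and spin-dependent cross-sections [16]

$$
\sigma^{\rm SI}\simeq8\times10^{-45}\,{\rm cm}^2\Big(\frac{\sqrt2\Delta/v}{0.1}\Big)^2,\qquad 
\sigma_n^{\rm SD}\simeq3\times10^{-40}\,{\rm cm}^2\Big(\frac{N_{13}^2-N_{14}^2}{0.1}\Big)^2 .
$$

The condition $\Delta=0$ is a blind spot of the type discussed in Ref. [16]. The thermal abundance is $\Omega h^2\simeq0.10\,(\mu_{\rm tot}/{\rm TeV})^2$ [17].

## 3 Analytical results

We keep the coupling ranges of Ref. [3], $0<\lambda\le0.75$ and $|\kappa|\le0.75$, and treat $A_\lambda$ as free. Our requirements are:

1. The state $h_1$ is SM-like. At the explicit points, $\delta$ is fixed by $M^2_{S,22}=(125\ {\rm GeV})^2$. In the upper bounds we allow any $0\le\delta\le0.1$.
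2. The vacuum is stable.
3. At the explicit points, sfermions and gauginos are too heavy to appear in Higgs decays.

We do not require a supersymmetric contribution to the muon $g-2$, since the updated SM prediction agrees with experiment [18].

Table 1 defines four singlet-aligned families with $\kappa=\lambda$. Table 2 defines three fully aligned points at finite mass.

**Table 1.** Heavy-limit points, in units $M=1$. The inputs are $\tan\beta$, $k$ and $a$.

| | $\tan\beta$ | $k$ | $a$ | $A_\lambda$ | $w_+$ | $w_-$ | $\mu_{\rm tot}$ | $m_s^2$ | $m_a^2$ |
|---|---|---|---|---|---|---|---|---|---|
| P1 | 7 | 0.48 | 0.005 | −0.1883 | 0.7717 | 1.1483 | 0.1080 | 0.9181 | 0.0104 |
| P2 | 6 | 0.44 | 0.98 | −0.0714 | 0.8086 | 0.9514 | 0.1311 | 0.2052 | 1.7076 |
| P3 | 7 | 7/12 | 0.042 | −0.3433 | 0.8233 | 1.5100 | 0.1153 | 1.3182 | 0.1286 |
| P4 | 6 | 0.44 | 0.5 | −0.0714 | 0.8086 | 0.9514 | 0.1311 | 0.4840 | 0.8712 |

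**Table 2.** Fully aligned points with $\tan\beta=2$, $\lambda=0.6523$ and $\delta=0.0566$. Masses are in GeV.

| | $\kappa$ | $k$ | $A_\lambda$ | $a$ | $\mu$ | $\mu_{\rm tot}$ | $M_A$ | parent, daughter |
|---|---|---|---|---|---|---|---|---|
| B1 | 0.75 | 806.2 | 0 | 0.0277 | −56.3 | 645.0 | 1188.8 | $A_2$(1200), $A_1$(400) |
| B2 | 0.50 | 660.3 | 0 | 0.0400 | −333.3 | 528.3 | 1192.6 | $A_2$(1200), $A_1$(400) |
| B3 | 0.6523 | 620.0 | 301.2 | 0.7684 | −3.5 | 616.5 | 1194.9 | $h_3$(1200), $h_2$(800) |

### 3.1 Properties of dark matter

The statements in this subsection are leading-order estimates. They do not enter the proofs.

For P1–P4, take $\lambda=0.75$ and $M=M_g=8$ TeV. The higgsino mass lies between 0.86 and 1.05 TeV, so $\Omega h^2\lesssim0.11$. Equation (2.14) gives $0<\Delta<0.36$ GeV, and hence $\sigma^{\rm SI}\lesssim7\times10^{-48}\,{\rm cm}^2$. The spin-dependent cross-section is of order $10^{-43}\,{\rm cm}^2$.

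For B1, B2 and B3, the blind spot $G=F/9$ occurs at $M_g\simeq5.0$, 4.1 and 3.0 TeV. The abundance is $\Omega h^2\simeq0.03$–$0.04$. After rescaling by $\Omega h^2/0.12$, we find $\sigma_n^{\rm SD}\lesssim1.3\times10^{-42}\,{\rm cm}^2$.

At these masses the LZ limits [19] are a few times $10^{-47}\,{\rm cm}^2$ for spin-independent scattering and a few times $10^{-42}\,{\rm cm}^2$ for spin-dependent scattering. The estimates lie below both.

### 3.2 Properties of heavy Higgs bosons

#### Branching ratios

**Theorem 4.** *Let $h_3$ or $A_2$ be doublet-like, and consider the heavy limit.*

*(a) For every $\lambda=\kappa\le0.75$, the points P1–P4 are stable for large $M$. They have the branching ratios shown in Table 3.*

*(b) Every stable family with $\lambda,|\kappa|\le0.75$ and $0\le\delta\le0.1$, aligned or not, obeys the upper bounds in Table 3.*

**Table 3.** Branching ratios in the heavy limit.

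| Channel | Point | $X_+/\lambda^2$ | $X_-/\lambda^2$ | $Y$ | Ref. [3] | $\lambda=0.5$ | $\lambda=0.75$ | Upper bound |
|---|---|---|---|---|---|---|---|---|
| $h_3\to ZA_1$ | P1 | 0.0225 | 0.6525 | 0.0779 | 23% | 66.1% | **80.2%** | 93% |
| $h_3\to h_1h_2$ | P2 | 0.2325 | 0 | 0.0850 | 10% | 40.6% | **60.6%** | 80% |
| $A_2\to A_1h_1$ | P3 | 0 | 0.9934 | 0.0779 | 35% | 76.1% | **87.8%** | 93% |
| $A_2\to Zh_2$ | P4 | 0.1509 | 0.0583 | 0.0850 | 10% | 27.5% | **41.9%** | 80% |

*Proof of (a).* We check the hypotheses of Theorem 3. All four points have $A_\lambda<0$, $\mu<0$ and $w_+^2(1+2\eta)<0.87$.

The values of $|A_\lambda|/k$ are 0.39, 0.16, 0.59 and 0.16. The corresponding bounds in (ii) are 0.99, 0.26, 0.96 and 0.62.

The left side of (iii) is negative at P2 and P4. For $\tan\beta=7$ and $\lambda=0.75$ we have $\delta=0.0570$. Condition (iii) then reads $10^{-5}<0.012$ at P1. At P3, where $b=0.1363$ and $d=0.5461$, it reads $0.213<0.223$. Lowering $\lambda$ increases $\delta/\lambda^2$, so (iii) continues to hold.

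All four points satisfy $2k+\mu_{\rm tot}>1$. Thus (2.6) is an equality, and (2.5) gives the table. ∎

*Proof of (b).* Set $M=1$. The limiting potential has $v=0$ and a global minimum at $S=v_s$ with vanishing doublets. Along any ray from this minimum,

$$
V-V_0=V_2\ell^2+V_3\ell^3+V_4\ell^4,
$$

so $V_3^2\le4V_2V_4$. This is the usual ray condition on trilinear terms [20].

We choose rays with neutral components

$$
|\Phi_{\rm SM}|^2=\tfrac56,\qquad |\Phi_{\rm NSM}|^2=\tfrac16,\qquad |S-v_s|^2=\tfrac13 .
$$

The last two components are both real for $X_+$ and both imaginary for $X_-$. Let $m_1$ be the corresponding singlet mass, and let $T=\lambda w_+\cos2\beta$ or $\lambda w_-$. Then $V_2=(1+2m_1^2)/6$.

Reversing the sign of $\Phi_{\rm NSM}$ changes $V_3$ by $4|T|\sqrt{5/108}$. Apply the ray condition for both signs, and let $\bar V_4$ be the average of the two quartic coefficients. Concavity of the square root gives

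$$
\tfrac5{108}T^2\le V_2\bar V_4 .
$$

For neutral fields with $x+y=1$, maximizing over $x$ gives $Q<0.18$. The average of $\mathrm{Re}\,z$ over the two signs has modulus at most $\eta$. Therefore

$$
\bar V_4\le0.18+\tfrac13(\lambda^2+2|\lambda\kappa|\eta)+\tfrac19\kappa^2\le0.43+0.375\,\eta .
$$

Since $(1+2m_1^2)(1-m_1^2)\le9/8$, we obtain

$$
X_\pm\le\tfrac{81}{40}\bar V_4\le0.871+0.760\,\eta<12.8\,Y, \tag{3.1}
$$

where the last step uses (2.7). Both branching ratios are therefore below 93%.

We now sharpen the bound on $X_+$. At $v=0$, the expression for $\Delta U$ in (2.10) holds without alignment. Evaluating it at $S=0$ gives the familiar condition $a\le1$ [1]. Hence $m_s^2\ge k^2$ and $m_a^2\le9k^2$.

Put $p_1=\lambda|k|$ and $p_2=\eta|\kappa/k|$. The relation $M_A^2=1$ implies

$$
|\lambda w_+|\le p_1+p_2,\qquad |\lambda w_-|\ge|3p_1-p_2| .
$$

If $|k|\ge1/4$, then (2.7) gives

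$$
2X_+\le(p_1+p_2)^2[1-k^2]_+\le\tfrac9{16}\big(\tfrac14+2\eta+15\eta^2\big)<8Y .
$$

If $|k|\le1/4$, then $1-m_a^2\ge7/16$, and

$$
2X_+-8X_-\le(p_1+p_2)^2-\tfrac74(3p_1-p_2)^2\le6p_1p_2\le\tfrac{27}8\eta<8Y .
$$

In both cases $X_+<4(X_-+Y)$, so $\mathrm{BR}_+<80\%$. ∎

The largest branching ratio of $A_2\to A_1h_1$ is thus located within about five percentage points. The gain over Ref. [3] comes from three choices. The fermionic width is near its minimum at $\tan\beta\simeq7$, the singlino is too heavy to be produced, and a negative $A_\lambda$ enhances $w_-$.

The gain does not rely on large couplings. All four values of Ref. [3] are exceeded at $\lambda=\kappa=0.5$, which satisfies the perturbativity criterion $\lambda^2+\kappa^2\le0.5$ used in Ref. [7].

Table 3 gives limiting values. At $M=8$ TeV the singlet fraction of the parent is at most about 2%. We estimate that this lowers the entries for P1 and P4 by up to a tenth of their values, and the other two by much less.

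#### Cross-sections

We first prove that B1–B3 are stable at their finite masses. They have $A_\lambda\ge0$, so we apply Lemma 2 at $\theta=0$. In units $m=1$, take $E_2=0$ and $E_1=\epsilon j^2$. Then $N_{22}>0$, and the two conditions of the lemma become

$$
f_{\kappa/\lambda}(j)+\epsilon\,(0.8+2\mu_{\rm tot}j+j^2)\ge0, \tag{3.2}
$$

$$
\frac{\epsilon^2j^2}{4\delta}+0.8v^2\epsilon\le\frac{\kappa^2}{\lambda^4}\big[(1-a)(j+2\mu_{\rm eff})^2+a(j+\mu_{\rm eff})^2\big], \tag{3.3}
$$

for all $j\ge-\mu_{\rm eff}$. On this range, $(j+2\mu_{\rm eff})^2\ge\max(j^2,\mu_{\rm eff}^2)$.

*Point B1.* Here $w_+=1.3625$ and $\mu_{\rm eff}=0.5926$. Choose $\epsilon=0.78$. The left side of (3.2) is $0.036-0.103j+0.458j^2$, which is positive. Condition (3.3) follows from

$$
2.69j^2+0.014\le3.0\,(j+2\mu_{\rm eff})^2 .
$$

*Point B2.* Here $w_+=1.1125$ and $\mu_{\rm eff}=0.7257$. Choose $\epsilon=0.1$. The left side of (3.2) is $0.021+0.164j+0.513j^2$, which is positive. Condition (3.3) follows from

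$$
0.045j^2+0.002\le1.3\,(j+2\mu_{\rm eff})^2 .
$$

*Point B3.* Here $w_+=1.2956$, $\mu_{\rm eff}=0.5212$ and $f_1=-0.4043-0.5183j$. The right side of (3.3) is $2.350j^2+3.017j+1.082$. It increases on the allowed range, starting from a value above 0.14.

- For $j\ge-1/4$, choose $\epsilon=0.52$. The left side of (3.2) is $0.012+0.021j+0.52j^2>0$. The left side of (3.3) is at most $1.2j^2+0.01$, which lies below the right side.
- For $j<-1/4$, choose $\epsilon=0.77+0.98j$. The bracket in (3.2) is at least 0.5314, so (3.2) holds. Since $|\epsilon j|<0.152$, the left side of (3.3) is below 0.12.

All three points are therefore stable.

Full alignment removes the decays into $h_1h_1$, $Zh_1$, $WW$ and $ZZ$. The other doublet states lie within about 20 GeV of the parent, and the remaining singlet state is heavier than the parent. At B1 and B3, all decays into superpartners are closed.

At B2 the higgsino-pair channel is open through couplings of order $\lambda\sin\vartheta$. We estimate that it adds less than 2% to the total width, and we omit it. Equations (2.8) and (2.9) then give Table 4.

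**Table 4.** Rates at 13 TeV for a 1.2 TeV parent. We use the rounded value $\sigma_{\rm SM}=40$ fb [21]; the rates in fb scale linearly with this input. The last column is the $h_1t\bar t$ rate in Table 1 of Ref. [4] for the same parent and daughter masses.

| | Process | $\sin^2\vartheta$ | $X$ | $Y$ | BR | $\sigma\,\mathrm{BR}/\sigma_{\rm SM}$ | $\sigma\,\mathrm{BR}$ | Ref. [4] |
|---|---|---|---|---|---|---|---|---|
| B1 | $A_2\to A_1h_1$ | 0.0209 | 0.326 | 0.511 | 39.0% | 0.118 | **4.7 fb** | 0.57 fb |
| B2 | $A_2\to A_1h_1$ | 0.0139 | 0.222 | 0.514 | 30.2% | 0.092 | **3.7 fb** | 0.57 fb |
| B3 | $h_3\to h_1h_2$ | 0.0175 | 0.061 | 0.470 | 11.5% | 0.028 | **1.1 fb** | 0.62 fb |

The daughter decays through its doublet component, with a $t\bar t$ fraction of about 98% or more. The $h_1t\bar t$ rates therefore exceed the benchmarks of Ref. [4] by factors of about 8, 6 and 1.8. The last factor is small enough to be sensitive to higher-order corrections.

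Ref. [4] found the CP-even cascade to be larger than the CP-odd one. At B1 and B2 the CP-odd cascade is several times larger than that CP-even benchmark.

All three points obey the bound $\lambda<0.7$ of Ref. [4]. As there, perturbativity up to the unification scale is not imposed. B2 also satisfies the stronger cut $\lambda^2+\kappa^2\le0.7$ of Ref. [6].

The rates are more than seven orders of magnitude above those of Ref. [3]. Most of that difference reflects the mass and $\tan\beta$ of the parent, so the comparison at equal masses is the more informative one. We do not address the region near 600 GeV studied in Refs. [6, 7], where absolute rates are higher.

## 4 Summary

We have derived analytic conditions under which the electroweak vacuum of the μNMSSM is a global minimum of the Higgs potential. For heavy doublets and $\lambda,|\kappa|\le0.75$, the largest branching ratios compatible with stability lie in the following ranges:

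| $h_3\to ZA_1$ | $h_3\to h_1h_2$ | $A_2\to A_1h_1$ | $A_2\to Zh_2$ |
|---|---|---|---|
| 80–93% | 60–80% | 87–93% | 41–80% |

The lower ends are 2.5 to 6 times the values of Ref. [3]. At 1.2 TeV, stable points give 4.7 fb for $ggF\to A_2\to A_1h_1$ and 1.1 fb for $ggF\to h_3\to h_1h_2$. This motivates searches in the $h_1t\bar t$ final state.

These results have three limitations. First, the upper and lower bounds do not coincide, and the gap is widest for the channels containing $h_2$. Second, stability is proved for the potential (2.1), without sfermion directions or further loop terms. A radiatively induced singlet tadpole, in particular, can reorder minima related by $Z_3$. Third, the widths are of leading order and the DM constraints are estimated. Unlike the points of Refs. [3, 4], ours have not been passed through the collider and flavour codes.
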